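# Energy-optimal storage of broadband photons via soliton-shaped Autler-Townes splitting

Claude

*Autonomous unpublished manuscript*

**Optical memories based on Autler-Townes splitting (ATS) store short pulses with modest control fields, making them an attractive alternative to electromagnetically induced transparency (EIT) and Raman schemes. However, the ultimate efficiency of these memories is known only for unlimited control energy, and it has remained unclear whether any of them makes the best use of a finite supply. Here, we solve the energy-limited storage problem for a free-space Λ medium. At every optical depth and energy, the global optimum is reached by a control made of finitely many solitons, whose efficiency is an eigenvalue of an explicit finite matrix. Below an energy threshold, which scales as the optical depth divided by its logarithm, the unique optimum is an ATS memory driven by a 2π hyperbolic-secant pulse. In this regime, adiabatic EIT and Raman memories need asymptotically at least 1.445 times as much energy for the same loss. Far above the threshold, we determine the least loss to leading order and show that EIT attains it.**

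In the ATS protocol of Saglamyurek et al. [1], a control pulse of area 2π splits an absorption line and maps a signal of matching bandwidth onto a spin wave. Its efficiency was obtained numerically and from an approximate formula, and its low demand on control strength was identified as a main advantage. The protocol has since been compared with EIT and superradiant storage [2,3] and proposed as an interface for neutral-atom processors [4].

The benchmark for all of these schemes is the theory of Gorshkov et al. [5]. When the control can empty the medium completely, the best efficiency depends only on the intensity optical depth $d$, and the loss approaches $5.8/d$. In their cavity analysis, the same authors noted that a tight limit on pulse energy poses a separate optimization problem, which they left aside [6]. Controls have since been optimized by gradient ascent [7,8] and within the family of Gaussian pulses [9]. These numerical methods do not certify a global optimum at a given energy.

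Here, we find this optimum over all control and signal shapes, including arbitrary chirps and detunings. The pulses involved are familiar. The hyperbolic secant goes back to Rosen and Zener and to self-induced transparency [10,11], and its multi-soliton extensions come from inverse scattering [12,13]. Solitons have been used to control relaxing spins [14], inverse scattering has been used to design minimum-energy magnetic-resonance pulses [15], and soliton solutions describe the propagation and storage of intense pulses in Λ media [16,17]. Our contribution is to prove that these pulses are optimal for a lossy memory at finite optical depth, to give the optimal efficiency, and to locate the crossover from ATS to EIT.

## RESULTS

### The energy-limited memory

We use the model of refs. [1,5]: a weak signal, homogeneous broadening, negligible spin decay, and a control that is uniform in the co-moving frame. Time is measured in units of the optical coherence lifetime $2/\Gamma$, and position $z\in[0,1]$ in units of the medium length. With $D=d/2$ and $\Omega=\Omega_{\rm c}/\Gamma$, where $\Omega_{\rm c}$ is the control Rabi frequency, the photonic, polarization and spin amplitudes obey

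$$
\partial_zE=i\sqrt D\,P,\qquad \partial_tP=-P+i\sqrt D\,E+i\Omega S,\qquad \partial_tS=i\Omega^*P. \tag{1}
$$

Any time-dependent one- or two-photon detuning can be absorbed into the phases of $E$, $P$, $S$ and $\Omega$. Allowing complex $\Omega(t)$ therefore covers ATS, EIT, Raman and π-pulse storage together. The only constraint is an energy budget $\mu$:

$$
\frac12\int_{-\infty}^{\infty}|\Omega|^2dt\le\mu . \tag{2}
$$

In laboratory units, the left side is $\int|\Omega_{\rm c}|^2dt/4\Gamma$.

Let $\eta_\star(d,\mu)$ be the supremum of the retrieval efficiency $\eta=\int|E(1,t)|^2dt$ over these controls and over initial spin waves $S_0(z)$ of unit norm. By time reversal [5], $\eta_\star$ is also the best storage efficiency over all controls and signals. With a budget $\mu$ for each stage, the best efficiency for storage followed by phase-matched backward retrieval is $\eta_\star^2$.

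### An exactly solvable ATS protocol

Consider the control

$$
\Omega(t)=\mu\,\mathrm{sech}\,\mu t . \tag{3}
$$

It uses the whole budget, has peak Rabi frequency $\mu\Gamma$, and has area 2π. For $\mu\ge1$ it lies in the ATS regime. As shown in Methods, its output for any spin wave is

$$
E(1,t)=-\sqrt{\frac\mu2}\,\mathrm{sech}(\mu t)\;\frac{\sqrt{\mu d}}{1+\mu}\int_0^1e^{-\tilde d(1-z)/2}S_0(z)\,dz,\qquad \tilde d=\frac d{1+\mu}. \tag{4}
$$

The memory thus couples to exactly one temporal mode, which has the shape of the control. Its storage or retrieval efficiency for this mode is

$$
\eta_1=\frac{\mu}{1+\mu}\left(1-e^{-\tilde d}\right). \tag{5}
$$

The total efficiencies for backward and forward recall are

$$
\eta_{\rm b}=\left(\frac{\mu}{1+\mu}\right)^2\left(1-e^{-\tilde d}\right)^2,\qquad
\eta_{\rm f}=\left(\frac{\mu}{1+\mu}\right)^2\tilde d^{\,2}e^{-\tilde d}. \tag{6}
$$

These are exact counterparts of the approximate formulas of ref. [1], with their ATS factor $F$ replaced by $(1+\mu)/2$ and $e^{-1/F}$ replaced by $(1-1/2F)^2$.

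### Optimal control at any energy and optical depth

Equation (3) is the first member of a family. Choose complex numbers $\lambda_1,\dots,\lambda_N$ with positive real parts. Let $b_j=\sqrt{2\,\mathrm{Re}\,\lambda_j}$, and let $B$ be the upper triangular matrix with $B_{jj}=\lambda_j$ and $B_{jk}=b_jb_k$ for $j<k$. The $N$-soliton control

$$
\Omega(t)=b^\dagger\left(e^{Bt}+e^{-B^\dagger t}\right)^{-1}b \tag{7}
$$

uses the energy $\sum_j\mathrm{Re}\,\lambda_j$. Its best efficiency is the largest root $\eta$ of

$$
\det\left[\frac{1-\tau_j^*\tau_k}{2+\lambda_j^*+\lambda_k}-\frac{\eta}{\lambda_j^*+\lambda_k}\right]_{j,k=1}^N=0,\qquad \tau_j=e^{-D/(1+\lambda_j)}, \tag{8}
$$

with coincident $\lambda_j$ treated as a limit.

**Result 1.** *For every $d>0$ and $\mu>0$, $\eta_\star$ is the maximum of this root over all $N$ and all $\lambda_j$ with $\sum_j\mathrm{Re}\,\lambda_j\le\mu$. The maximum is attained at finite $N$. Every optimal control transforms the spin wave exactly as one of the pulses (7) does.*

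It follows that neither an adiabatic protocol nor a pulse of strictly finite duration is ever exactly optimal. The pulses (7) have exponential tails, however, so their truncations approach the optimum.

### Optimality of the 2π protocol

We next determine when one soliton suffices.

**Result 2.** *If $d\ge1$ and*

$$
2\le1+\mu\le\frac d{\ln(40d)}, \tag{9}
$$

*then $\eta_\star=\eta_1$. Up to a time shift and a constant phase, Eq. (3) is the only optimal control. Conversely, if $d>2$ and $1+\mu\ge d/\ln(d/2)$, every optimal control has $N\ge2$.*

The 2π protocol therefore stops being optimal at $1+\mu=d/[\ln d+O(1)]$. Outside the range (9), we still have $\eta_1\le\eta_\star\le\mu/(1+\mu)$, so the protocol always lies within a factor $1-e^{-\tilde d}$ of the optimum.

As an example, take the optical depth $d=85$ considered in ref. [1]. Equation (9) then covers $1\le\mu\le9.4$. At $\mu=9$, the exact optimum is $0.9(1-e^{-8.5})$ per stage. For $\Gamma/2\pi=6$ MHz, this corresponds to a 10 ns signal and a peak Rabi frequency of $2\pi\times54$ MHz.

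### Crossover from ATS to EIT

Let $j_0\approx2.405$ be the first zero of the Bessel function $J_0$.

**Result 3.** *For all $d$ and $\mu$,*

$$
1-\eta_\star\le\frac{j_0^2}{\min(4\mu,d)} . \tag{10}
$$

*Resonant adiabatic EIT also satisfies this bound. If $d\to\infty$ and $\mu\ln d/d\to\infty$, the ratio of the two sides of Eq. (10) tends to one. Moreover, as $\mu\to\infty$, adiabatic protocols at any fixed detuning obey*

$$
1-\eta\ge\frac{j_0^2/4-o(1)}{\mu}, \tag{11}
$$

*uniformly in the optical depth and the detuning.*

For large $\mu$ and $d$, the three regimes are as follows.

| Control energy | Least loss, to leading order | Attained by |
|---|---|---|
| $\mu\ll d/\ln d$ | $1/\mu$ | 2π ATS, exactly optimal |
| $d/\ln d\ll\mu\le d/4$ | $1.446/\mu$ | EIT, asymptotically optimal |
| $\mu\ge d/4$ | $5.783/d$ | EIT, asymptotically optimal |

The last line recovers the limit of ref. [5]. It also shows that $\mu=d/4$ is, to leading order, the least energy with which that limit can be reached.

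## DISCUSSION

These results give a precise form to the resource advantage suggested in ref. [1]. Within the range (9), the ATS memory outperforms every other use of the same energy, including shaped, chirped and multi-pulse controls. At large $\mu$, its loss is about 31% below that of the best adiabatic EIT or Raman memory. The signal bandwidth was not imposed. It follows from the optimization and is proportional to $\mu\Gamma$, so the most economical memory is also broadband.

The crossover has a simple interpretation. A single soliton minimizes spontaneous emission at a given energy, but it writes an exponential spin wave whose tail extends past the end of the medium. The resulting leakage $e^{-\tilde d}$ competes with the emission loss $1/\mu$ once $\mu$ is of order $d/\ln d$. Additional solitons then confine the spin wave at the price of more emission, and EIT is the limit of infinitely many weak solitons.

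Our treatment optimizes the signal together with the control. For a prescribed signal, $\eta_\star$ is an upper bound that need not be attainable. We have not determined the optimal $N$, or a closed form for the loss, in the window where $\mu$ is comparable to $d/\ln d$, although Result 1 applies there. Spin decay, inhomogeneous broadening and spatially varying controls lie outside the model.

In conclusion, the energy-limited Λ memory is optimized by soliton controls, and the 2π ATS protocol is its exact optimum over a range of energies that grows almost linearly with optical depth.

## METHODS

### Efficiency of an arbitrary control

On $L^2(0,1)$, define

$$
(VP)(z)=\int_0^zP\,dz',\qquad A=1+DV,\qquad CP=\sqrt D\int_0^1P\,dz .
$$

Eliminating $E$ from Eq. (1) gives $\partial_tP=-AP+i\Omega S+iC^\dagger E_{\rm in}$ and $E(1,t)=E_{\rm in}+iCP$. The adjoint problem follows from $t\to-t$, $\Omega\to-\Omega$ and $A\to A^\dagger$, and $A^\dagger$ is the mirror image of $A$. Storage is therefore the adjoint of backward retrieval with the time-reversed control. It suffices to treat retrieval, for which $E_{\rm in}=0$.

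For $\mathrm{Re}\,\lambda>0$, consider the scalar problem

$$
\dot p=-\lambda p+i\Omega s,\qquad \dot s=i\Omega^*p,\qquad (p,s)\to(0,1)\ \text{ as }t\to-\infty. \tag{12}
$$

Its integral form is a contraction on $(-\infty,t_0]$ whenever $\int_{-\infty}^{t_0}|\Omega|^2dt<\mathrm{Re}\,\lambda$. The solution is thus unique and analytic in $\lambda$.

Since $\partial_t(|p|^2+|s|^2)=-2\,\mathrm{Re}\,\lambda\,|p|^2$, the solution tends to a limit $(0,a(\lambda))$ as $t\to\infty$, with

$$
1-|a|^2=2\,\mathrm{Re}\,\lambda\int|p|^2dt,\qquad 1-a=-i\int\Omega^*p\,dt .
$$

The Cauchy-Schwarz inequality and Eq. (2) give

$$
\mathrm{Re}\,\lambda\;|1-a(\lambda)|^2\le\mu\left(1-|a(\lambda)|^2\right). \tag{13}
$$

Let $\mathcal A$ be the set of all analytic functions on the right half-plane that satisfy Eq. (13).

The spectrum of $A$ is $\{1\}$, so the analytic functional calculus gives $P=p(A,t)S_0$ and $S=s(A,t)S_0$. Define

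$$
(\mathcal OS)(t)=Ce^{-At}S=\sqrt D\,e^{-t}\int_0^1J_0\!\left(2\sqrt{Dt(1-z)}\right)S(z)\,dz,\qquad t>0 .
$$

This operator is compact because its kernel is square integrable. It is injective because $\mathcal OS=0$ forces all moments of $S$ to vanish.

The operator $W=\mathcal O^\dagger\mathcal O$, which is the retrieval kernel of ref. [5], satisfies $A^\dagger W+WA=C^\dagger C$. Hence $\partial_t(\langle P,WP\rangle+\langle S,WS\rangle)=-|CP|^2$, and

$$
\eta=\|\mathcal OS_0\|^2-\|\mathcal O\,a(A)S_0\|^2 . \tag{14}
$$

The control enters the efficiency only through $a$.

### Soliton controls

The matrix in Eq. (7) satisfies $B+B^\dagger=bb^\dagger$. Put

$$
Q=e^{Bt}e^{B^\dagger t},\qquad \Pi=Q(1+Q)^{-1},\qquad u=(1+Q)^{-1}e^{Bt}b,
$$

so that $\Omega=u^\dagger b$. From $\dot Q=BQ+QB^\dagger=e^{Bt}bb^\dagger e^{B^\dagger t}$, we obtain

$$
\dot\Pi=uu^\dagger,\qquad \dot u=(B-\Pi bb^\dagger)u .
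$$

Since $\Pi$ runs from 0 to 1, the components of $u$ are orthonormal and $\int|\Omega|^2dt=|b|^2=2\sum_j\mathrm{Re}\,\lambda_j$. Substitution shows that Eq. (12) is solved by

$$
p=iu^\dagger(\lambda+B^\dagger)^{-1}b,\qquad s=1-b^\dagger\Pi(\lambda+B^\dagger)^{-1}b .
$$

The matrix determinant lemma then gives

$$
a(\lambda)=\frac{\det(\lambda-B)}{\det(\lambda+B^\dagger)}=\prod_{j=1}^N\frac{\lambda-\lambda_j}{\lambda+\lambda_j^*}. \tag{15}
$$

Writing the resolvent as a Laplace integral, we find

$$
E(1,t)=-u(t)^\dagger\int_0^\infty e^{-B^\dagger t'}b\,(\mathcal OS_0)(t')\,dt'. \tag{16}
$$

Because $\int_0^\infty e^{-B^\dagger t}bb^\dagger e^{-Bt}dt=1$, the map $c\mapsto b^\dagger e^{-Bt}c$ is an isometry from $\mathbb C^N$ into $L^2(0,\infty)$. Its range $K$ is spanned by the functions $e^{-\lambda_jt}$, with powers of $t$ included for repeated $\lambda_j$. By Eq. (16), $\eta$ is the squared norm of the projection of $\mathcal OS_0$ onto $K$. Its maximum over $S_0$ is therefore the maximum of $\|\mathcal O^\dagger g\|^2$ over unit vectors $g\in K$.

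Solving a first-order equation in $z$ gives

$$
\mathcal O^\dagger e^{-\lambda t}=(A^\dagger+\lambda)^{-1}C^\dagger=\frac{\sqrt D}{1+\lambda}\,e^{-D(1-z)/(1+\lambda)} .
$$

The inner products of these functions, and those of the exponentials themselves, are the two matrices in Eq. (8). For $N=1$ and $\lambda_1=\mu$, Eq. (16) reduces to Eq. (4). Its adjoint writes a spin wave proportional to $e^{-\tilde dz/2}$, and Eqs. (5) and (6) follow.

In the coordinates $c$, the best efficiency is the largest eigenvalue of

$$
Y-T^\dagger YT,\qquad T=e^{-D(1+B)^{-1}},\qquad (1+B)^\dagger Y+Y(1+B)=bb^\dagger . \tag{17}
$$

Here $c^\dagger Yc=\int_0^\infty e^{-2t}|b^\dagger e^{-Bt}c|^2dt$, so $0<Y<1$. Equation (17) is checked on eigenvectors of $B$ and extends to repeated eigenvalues by continuity.

### Reduction to finitely many solitons

To prove Result 1, we maximize Eq. (14) over all $a\in\mathcal A$ and $\|S_0\|\le1$. A maximizer exists: $\mathcal A$ is compact under locally uniform convergence, $a(A)$ is norm-continuous in $a$, and $\mathcal O$ is compact. The maximum is positive, so $\|S_0\|=1$ and $a\not\equiv1$. In particular, $|a|<1$ throughout the half-plane.

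Equation (13) says that $\Sigma=(1+a)/(1-a)-\lambda/\mu$ has nonnegative real part. By the Herglotz representation, such functions are exactly

$$
\Sigma(\lambda)=i\omega_0+\int k_\omega(\lambda)\,d\nu(\omega),\qquad k_\omega(\lambda)=\frac{1+i\omega\lambda}{\lambda+i\omega},
$$

where $\omega_0$ is real and $\nu$ is a finite positive measure on the circle $\mathbb R\cup\{\infty\}$. We vary this measure, a classical device for extremal problems in function theory [18].

Put $S_{\rm f}=a(A)S_0$ and $X=(1-a(A))^2S_0$. Since $\delta a=(1-a)^2\delta\Sigma/2$,

$$
\delta\eta=-\mathrm{Re}\,\langle WS_{\rm f},\delta\Sigma(A)X\rangle .
$$

Varying $\omega_0$ shows that $\langle WS_{\rm f},X\rangle$ is real. Adding a point mass at $\omega$ shows that

$$
\Phi(\omega)=\mathrm{Re}\,\langle WS_{\rm f},k_\omega(A)X\rangle\ge0 .
$$

Scaling $\nu$ up and down gives $\int\Phi\,d\nu=0$. Thus $\nu$ is supported on the zeros of $\Phi$. This function is real-analytic on the whole circle, including infinity, so it has finitely many zeros unless it vanishes identically.

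Suppose that $\Phi\equiv0$. We have $k_\omega=i\omega+(1+\omega^2)/(\lambda+i\omega)$, so the function $\langle WS_{\rm f},(A+\zeta)^{-1}X\rangle$ has zero real part on the imaginary $\zeta$ axis. It is analytic for $\zeta\ne-1$ and vanishes at infinity, so it vanishes everywhere by the maximum principle. Cauchy's formula gives $\langle WS_{\rm f},f(A)X\rangle=0$ for every $f$ analytic at 1.

Choosing $f=a/(1-a)^2$ yields $\mathcal OS_{\rm f}=0$, and hence $a(A)S_0=0$. However, Eq. (13) excludes $a\equiv0$, so $a(A)$ is a power of $V$ times an invertible operator. It is therefore injective, which is a contradiction.

Consequently $\nu$ has finite support. Then $a$ is rational, has unit modulus on the imaginary axis, and tends to 1 at infinity, so it has the form (15). Letting $\lambda\to+\infty$ in Eq. (13) gives $\sum_j\mathrm{Re}\,\lambda_j\le\mu$. The pulse (7) realizes this $a$ within the budget, which proves Result 1.

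For a pulse of finite duration, $a$ is entire. In the adiabatic limit at detuning $\Delta$, one has $p=i\Omega s/(\lambda+i\Delta)$, so a pulse of energy $\mu$ gives $a=e^{-2\mu/(\lambda+i\Delta)}$. Neither function has the form (15).

### Optimality of a single soliton

Adding a soliton enlarges $K$ and cannot lower the efficiency. We may therefore complete any soliton set so that $\sum_j\mathrm{Re}\,\lambda_j=\mu$.

Change to an orthonormal basis in which $Y=\mathrm{diag}[\beta_k/(1+\beta_k)]$, with $\beta_1\ge\beta_2\ge\dots>0$. The diagonal and off-diagonal entries of $B+B^\dagger=bb^\dagger$ and of the equation for $Y$ give

$$
\mathrm{Re}\,B_{kk}=\frac{|b_k|^2}2=\beta_k,\qquad(\beta_j-\beta_k)B_{jk}=(1+\beta_j)\,b_jb_k^*\quad(j\ne k). \tag{18}
$$

Taking the trace gives $\sum_k\beta_k=\mu$. In particular, $\eta_\star\le\mu/(1+\mu)$.

Now assume Eq. (9), and write $n=1+\mu$, $\epsilon=e^{-\tilde d}$ and $\kappa=n\epsilon$. We have $\tilde d\ge\ln40$, so $d>7$ and hence $\tilde d\ge\ln(40d)>5$. It follows that

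$$
\tilde d\,\kappa=d\epsilon\le\frac1{40},\qquad \kappa\le\frac1{200},\qquad \epsilon\le\frac\kappa2 .
$$

Suppose that a set with $N\ge2$ reaches the efficiency $\eta_1$. Define $M=1-(n/\mu)Y$. By Eq. (17), some unit vector $c$ satisfies

$$
c^\dagger Mc+(Tc)^\dagger(1-M)Tc\le\epsilon . \tag{19}
$$

Since $|b|^2=2\mu$,

$$
(1+B)^\dagger M+M(1+B)=2-bb^\dagger/\mu\ge0 .
$$

Thus $M\ge0$, and the form defined by $M$ does not increase along the flow $e^{-Dz(1+B)^{-1}}$. Hence $T^\dagger MT\le M$, and Eq. (19) implies $\|Tc\|^2\le\epsilon$. We obtain a contradiction by evaluating one component of $Tc$ in two ways.

*The vector $c$ is close to the first basis vector.* Write

$$
\beta_1=\mu(1-\xi),\qquad r^2=1-|c_1|^2,\qquad c^\dagger Mc=\epsilon\sigma .
$$

Here $\xi>0$ because $N\ge2$, and $\sigma\le1$. The eigenvalues of $M$ are $M_{kk}=(\mu-\beta_k)/[\mu(1+\beta_k)]$. The smallest obeys $\xi/n\le M_{11}\le\epsilon\sigma$, so $\xi\le\kappa$ and $\sigma>0$. All others are at least $(1-\kappa)/(1+n\kappa)$. Therefore

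$$
\sigma\ge\frac\xi\kappa+r^2\left(\frac{1-\kappa}{\epsilon+\kappa^2}-1\right)\ge\frac{\xi+r^2}{\kappa}. \tag{20}
$$

*One soliton carries nearly all the energy.* Decompose

$$
B=\begin{pmatrix}B_{11}&v^\dagger\\ w&B'\end{pmatrix}.
$$

For $k\ge2$ we have $\beta_1-\beta_k\ge0.99\mu$, and $\sum_{k\ge2}\beta_k=\mu\xi$. Using $\mu\ge1$ in Eq. (18),

$$
\|v\|\le4.05\,\mu\sqrt\xi,\qquad\|w\|\le2.04\,\mu\sqrt\xi .
$$

The Hermitian part of $B'$ has norm $\mu\xi$. On the disc $|\lambda-B_{11}|\le9\mu\xi$, this gives

$$
\|(\lambda-B')^{-1}\|\le\frac1{\mu(1-11\xi)}\le\frac1{0.945\mu}.
$$

Since $4.05\times2.04/0.945<9$, the map $\lambda\mapsto B_{11}+v^\dagger(\lambda-B')^{-1}w$ takes this disc into itself. By Brouwer's theorem it has a fixed point. This point is an eigenvalue of $B$, which we label $\lambda_1$, and $\mathrm{Re}\,\lambda_1\ge\mu(1-10\xi)$. Its left eigenvector is

$$
\ell^\dagger=\left(1,\;v^\dagger(\lambda_1-B')^{-1}\right),
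$$

whose components after the first have total norm at most $4.3\sqrt\xi$.

*Lower bound on the leakage.* We have $\ell^\dagger Tc=\tau_1\ell^\dagger c$. Equation (20) gives $\tilde d\xi\le\sigma/40$, so

$$
|\tau_1|\ge\exp\left[-\frac{\tilde d}{2(1-10\xi)}\right]\ge\sqrt\epsilon\,e^{-5.3\tilde d\xi}\ge\sqrt\epsilon\,(1-0.14\sigma).
$$

It also gives $|\ell^\dagger c|\ge1-r^2-4.3\sqrt\xi\,r\ge1-3.15\kappa\sigma$. Together,

$$
|\ell^\dagger Tc|\ge\sqrt\epsilon\,(1-0.16\sigma). \tag{21}
$$

*Upper bound on the leakage.* Write $|(Tc)_1|^2=\epsilon(1-\rho)$. Since $\|Tc\|^2\le\epsilon$, the remaining components have squared norm at most $\epsilon\rho$. Equation (19) and $M_{11}\le\epsilon\sigma$ give $(1-\epsilon\sigma)(1-\rho)\le1-\sigma$. Hence $\rho\ge(1-\epsilon)\sigma\ge0.997\sigma$, and $\xi\le\kappa\sigma\le\rho/199$. It follows that

$$
|\ell^\dagger Tc|\le\sqrt\epsilon\left(1-\frac\rho2+4.3\sqrt{\xi\rho}\right)\le\sqrt\epsilon\,(1-0.19\sigma). \tag{22}
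$$

Equations (21) and (22) are incompatible because $\sigma>0$.

An optimal set must therefore have $N=1$ and $\mathrm{Re}\,\lambda_1=\mu$, since a single soliton of lower energy could be completed to a set with $N=2$. Its efficiency $(\mu/n)(1-|\tau_1|^2)$ is largest only for real $\lambda_1$. This proves $\eta_\star=\eta_1$.

*Uniqueness.* For $a=(\lambda-\mu)/(\lambda+\mu)$, Eq. (13) is an equality. Equality in the Cauchy-Schwarz step forces $\int|\Omega|^2dt=2\mu$ and $p=i\Omega/(\lambda+\mu)$. With $H(t)=\int_{-\infty}^t|\Omega|^2dt'$, Eq. (12) becomes $\dot\Omega=(\mu-H)\Omega$. The phase of $\Omega$ is then constant and $\dot H=2\mu H-H^2$, which gives Eq. (3) up to a time shift.

*The converse.* The derivative $\partial_\mu\eta_1$ has the sign of $e^{\tilde d}+\tilde d-d-1$, which is negative for $\tilde d\le\ln(d/2)$. In that range, the best single soliton has a real parameter $\mu'<\mu$ and leaves some energy unused. Let $\eta'$ be its efficiency.

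Adding a weak soliton with parameter $\lambda^*$ strictly raises the largest root of Eq. (8) unless the off-diagonal entry vanishes at $\eta'$, that is, unless

$$
\frac{1-e^{-D/(1+\lambda)}e^{-D/(1+\mu')}}{2+\lambda+\mu'}=\frac{\eta'}{\lambda+\mu'} .
$$

This cannot hold on an open set of $\lambda$, because $e^{-D/(1+\lambda)}$ is not rational. Some two-soliton control within the budget is therefore better than every single soliton, which completes Result 2.

### Loss at large control energy

Put $m=\min(2\mu,D)$ and $L=D/m\ge1$. Rescale a unit spin wave as $\psi(x)=L^{-1/2}S_0(1-x/L)$ on $[0,L]$, and set it to zero beyond. Define

$$
\chi(y)=(\mathcal H\psi)(y)=\int_0^\infty J_0(2\sqrt{xy})\,\psi(x)\,dx .
$$

With $x=|\mathbf r|^2$ and $y=|\mathbf k|^2/4$, $\mathcal H$ is the Fourier transform of radial functions in the plane. It is unitary and is its own inverse. If a unit vector $\psi$ vanishes for $x>1$, the lowest Dirichlet eigenvalue of the disc gives

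$$
\int y|\chi|^2dy=\int x|\psi'|^2dx\ge\frac{j_0^2}4, \tag{23}
$$

with equality for $\psi\propto J_0(j_0\sqrt x)$ on $[0,1]$.

Since $(\mathcal OS_0)(t)=\sqrt m\,e^{-t}\chi(mt)$, the projection formula for a soliton control becomes

$$
1-\eta=\int(1-e^{-2y/m})|\chi|^2dy+\mathrm{dist}\left(e^{-y/m}\chi,K_m\right)^2, \tag{24}
$$

where $K_m$ is spanned by the functions $e^{-\lambda_jy/m}$. The transform $\mathcal H$ maps $K_m$ onto the span $\mathcal K$ of the functions $e^{-\alpha_jx}$, with $\alpha_j=m/\lambda_j$.

We use a standard description of such spans, known as model spaces [19]. Define

$$
\Theta(k)=\prod_j\frac{1+ik/\alpha_j}{1-ik/\alpha_j^*}.
$$

Let $\hat\Theta$ extend a function by zero to $x<0$, multiply its Fourier component $e^{ikx}$ by $\Theta(k)$, and restrict the result to $x>0$. These operators are multiplicative in $\Theta$, commute with left shifts, and satisfy

$$
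\|\hat\Theta\psi\|=\mathrm{dist}(\psi,\mathcal K). \tag{25}
$$

*Upper bound.* Take $N$ equal parameters $\lambda_j=m/2N$, which fit the budget. As $N\to\infty$, $a$ tends to the resonant adiabatic response $e^{-m/\lambda}$. At the same time $\Theta\to e^{ik}$, so $\hat\Theta$ converges strongly to the left shift by 1. The distance (25) therefore tends to $\|\psi\|_{L^2(1,\infty)}$.

Choose the minimizer of Eq. (23), for which this distance vanishes. In the limit, Eq. (24) gives

$$
1-\eta\le\int\left[1-e^{-2y/m}+(1-e^{-y/m})^2\right]|\chi|^2dy\le\frac2m\int y|\chi|^2dy=\frac{j_0^2}{2m}.
$$

This proves Eq. (10), both for the optimum and for adiabatic EIT.

*A compactness argument.* Consider a sequence with $m\to\infty$ and $1-\eta\le3/m$. Equation (24) implies

$$
\int_{y_0}^\infty|\chi|^2dy\le\frac3{2y_0}+\frac3m,\qquad \mathrm{dist}(\psi,\mathcal K)\le\sqrt{\frac6m}. \tag{26}
$$

The second bound uses the triangle inequality and $(1-e^{-y/m})^2\le1-e^{-2y/m}$.

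Suppose in addition that

$$
\|\psi\|_{L^2(1,\infty)}\to0 . \tag{27}
$$

The corresponding radial functions then have uniformly small tails in both position and momentum, so the sequence is precompact in $L^2$ [20]. Every limit is a unit vector supported in $[0,1]$. Fatou's lemma and Eqs. (23) and (24) give

$$
\liminf\,m(1-\eta)\ge j_0^2/2 . \tag{28}
$$

*Adiabatic protocols.* Here we use the scale $m=2\mu$ for every $d$. The adiabatic response at detuning $\Delta$ is the limit of $N$ equal parameters $\lambda_j=\mu/N-i\Delta$. The detuning multiplies $K_m$ by $e^{i\Delta y/m}$. We absorb this phase into $\chi$, which leaves the first term of Eq. (24) unchanged, and redefine $\psi=\mathcal H\chi$.

The limiting distance (25) is then $\|\psi\|_{L^2(1,\infty)}$. Whenever $1-\eta\le3/m$, Eq. (26) supplies Eq. (27), so Eq. (28) proves Eq. (11).

*Arbitrary controls.* Take optimal soliton controls along a sequence with $d\to\infty$ and $\mu\ln d/d\to\infty$. Then $m\to\infty$ and $L=o(\ln m)$, and Eq. (10) gives $1-\eta\le3/m$. It remains to prove Eq. (27).

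This is immediate when $m=D$, since then $L=1$. Otherwise $m=2\mu$, and the budget reads

$$
\sum_j2\,\mathrm{Re}(1/\alpha_j)\le1 .
$$

Define $R>0$ by $R+R^2=(\ln m)/4L$, so that $R\to\infty$. Factor $\Theta=\Theta_1\Theta_2$, where $\Theta_1$ contains the parameters with $|\alpha_j|\le R$, and let $\mathcal K_1$ be the corresponding span.

The function $\varphi=\hat\Theta_2\psi$ vanishes for $x>L$. By Eqs. (25) and (26), it lies within $\sqrt{6/m}$ of $\mathcal K_1$. On $\mathcal K_1$, the operator $-\partial_x$ is represented by the triangular matrix $B$ built from the retained $\alpha_j$. Its norm is at most

$$
R+\sum_{|\alpha_j|\le R}2\,\mathrm{Re}\,\alpha_j\le R+R^2 .
$$

A left shift by $L$ therefore reduces norms in $\mathcal K_1$ by at most the factor $e^{(R+R^2)L}=m^{1/4}$. The same shift annihilates $\varphi$. Applying it to the projection of $\varphi$ onto $\mathcal K_1$ gives

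$$
\|\hat\Theta_2\psi\|\le(1+m^{1/4})\sqrt{6/m}\to0 . \tag{29}
$$

Each factor of $\Theta_2$ has phase derivative $2\,\mathrm{Re}\,\alpha_j/|\alpha_j+ik|^2$, with $|\alpha_j|>R$. Hence $\Theta_2(k)-e^{i\theta k}\to0$ uniformly on bounded intervals, where

$$
\theta=\sum_{|\alpha_j|>R}2\,\mathrm{Re}(1/\alpha_j)\le1 .
$$

Large $|k|$ carries negligible weight. Indeed, the Laplace transforms of $\psi$ and $\chi$ satisfy $\tilde\psi(\zeta)=\zeta^{-1}\tilde\chi(1/\zeta)$. The weight of $\psi$ at $|k|>k_0$ thus equals the weight of $\chi$ at frequencies of modulus below $1/k_0$. The part of $\chi$ on $[0,y_0]$ contributes a norm of at most $\sqrt{y_0/\pi k_0}$, and the remainder is bounded by Eq. (26). With $y_0=\sqrt{k_0}$, both contributions vanish as $m\to\infty$ and then $k_0\to\infty$.

It follows that $\|\hat\Theta_2\psi-\psi(\cdot+\theta)\|\to0$. Together with Eq. (29) and $\theta\le1$, this proves Eq. (27). Equation (28) now matches the upper bound, which completes Result 3.
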